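\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\Lo}{\mathbf L}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\title{A Sharp Stability Criterion for Photoacoustic Tomography\\ with Variable Sound Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

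\begin{document}
\maketitle

\begin{abstract}
The inverse source problem of photoacoustic tomography is known to be well-posed if every geodesic through the support reaches the interior of the observation set, and ill-posed if one of them misses that set. We study the configurations between these two cases. For sound speeds without conjugate points, arbitrary closed detector sets, and all observation times outside a closed null set, we prove that the problem is well-posed, in $L^2$ and in $H^1$, if and only if no geodesic misses the observation set. Landweber's method and the conjugate gradient method therefore keep their linear rate when the source touches the boundary of the visible region. At the exceptional times this equivalence can fail. Unless a further geometric coincidence occurs, we obtain an exact criterion for these times as well. It involves the parity of the dimension and a focusing condition. In particular, half-time data on a sphere determine the source stably in odd dimensions, but not in even ones.
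\end{abstract}

\section{Introduction}

In photoacoustic tomography (PAT), a short laser pulse heats a sample, thermal expansion launches an acoustic wave, and detectors record this wave for a finite time. The image to be computed is the initial pressure. Detectors rarely surround the sample and long recordings suffer from attenuation. It is therefore useful to know how little data still permits a stable reconstruction.

We work in dimension $d\ge2$ with the model
\begin{equation}\label{E:wave}
p_{tt}=c^2(x)\Delta p,\qquad p(\cdot,0)=f,\qquad p_t(\cdot,0)=0 .
\end{equation}
The speed $c$ is smooth, positive and constant outside a compact set. Geodesics, lengths and angles refer to the metric $c^{-2}\dd x^2$. As in \cite{HN}, $\Om$ is a smooth, bounded, strictly convex domain, and geodesics that leave it do not return. The source is supported in $\overline{\Om}_0$, where $\Om_0\Subset\Om$ is open with smooth boundary. The detectors occupy an arbitrary closed set $S\subset\partial\Om$. We write
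\[
\Sigma=\partial\Om\times(0,\infty),\qquad \Gamma=S\times(0,T],\qquad \Lo f=p|_\Sigma ,
\]
and want to recover $f$ from $\Lo f|_\Gamma$. Two situations are well understood.
\begin{enumerate}[label=(\roman*)]
\item \emph{Visibility.} From every point of $\overline\Om_0$, every geodesic reaches $\Int S$ at a time $t<T$ in one of its two directions. Stefanov and Uhlmann \cite[Theorem 3]{SU} proved Lipschitz stability in this case. Haltmeier and Nguyen \cite[Theorem 3.4]{HN} obtained it, for injective $\Lo$, in $L^2$ and $H^1$ norms adapted to iterative methods, and deduced linear convergence of these methods.
\item \emph{Invisibility.} From some point of $\Om_0$, some geodesic fails in both directions to reach $S$ at a time $t\le T$. The problem is then ill-posed \cite{SU,Ng}.
\end{enumerate}
Neither case applies if some geodesic is seen only at the edge of $S$, or only at time $T$. This gap contains the extremal configurations: the largest visible support for given detectors \cite{XWAK}, and the shortest recording time for a given support. The later stability and convergence results known to us, for example \cite{AP,CO,HN2,Pa}, also require the rays to arrive in the interior of the observation set. The statement one would like to have is
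\begin{equation}\label{E:star}
\text{the problem is well-posed if and only if the invisibility condition fails.}\tag{$\star$}
\end{equation}

In this article we prove \eqref{E:star} for all $T$ outside a closed null set that does not depend on $S$ (Corollary~\ref{C:ae}). We assume neither injectivity nor any regularity of $S$. We do exclude conjugate points, but only on the geodesics that cause the gap. We also show that \eqref{E:star} is false in every even dimension. The obstruction is a geodesic segment that is perpendicular to the boundary, has exactly the critical length, and satisfies a focusing condition. Theorem~\ref{T:main} turns this into a necessary and sufficient criterion for all $T$, provided that the critical segments avoid one further coincidence. Section~\ref{S:outlook} says what remains open.

The proof follows the compactness--uniqueness scheme of \cite{BLR}, with the defect measures of \cite{Ge}. These measures cannot distinguish the two sides of the edge of $\Gamma$, and two further arguments are needed. The first shows that an unobserved wave would be confined to three half-spaces in phase space with no common interior point, which the uncertainty principle forbids. The model for this is Tsirelson's problem \cite{Ts}. The second reduces the critical segments to Hilbert's integral inequality. The same inequality explains why the exterior energy estimates of \cite{DKM} for the flat wave equation fail in even dimensions \cite{CKS,CL}, and we borrow from that work the factorization through the Laplace transform.

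In control theory, a comparable gap was closed by Burq and G\'erard \cite{BG} for polygonal damping regions on the two-dimensional torus, using second microlocalization. Niu and Xiang \cite{NX} showed that a geometric control condition does not suffice for general measurable space-time sets. For half-time data on a sphere with constant speed, range conditions are given in \cite{KK}.

Section~\ref{S:iter} fixes the spaces and collects the tools we use. Section~\ref{S:main} contains the criterion and its proof, and Section~\ref{S:ex} works out examples with complete and partial data. Two lemmas are proved in the appendices.

\section{Well-posedness and iterative methods}\label{S:iter}

\subsection{Mapping spaces}

For $i=0,1$ let $\X_i=\{f\in H^i(\R^d):\supp f\subset\overline\Om_0\}$. We use the norms of \cite{HN} with the sharp window,
\[
\|f\|_{\X_0}=\|c^{-1}f\|_{L^2},\qquad \|f\|_{\X_1}=\|\nabla f\|_{L^2},\qquad \|g\|_{\Y_i}=\|\partial_t^ig\|_{L^2(\Gamma)} .
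\]
The problem is \emph{well-posed} if
\begin{equation}\label{E:stab}
\|f\|_{\X_i}\le C\|\Lo f\|_{\Y_i}\qquad\text{for all } f\in\X_i ,
\end{equation}
and \emph{ill-posed} otherwise. Let $\beta=\inf\|\Lo f\|_{\Y_i}/\|f\|_{\X_i}$. For a step size $0<\omega\le\|\Lo\|^{-2}$, the error operator of $k$ Landweber steps has norm
\[
\|(I-\omega\Lo^*\Lo)^k\|=(1-\omega\beta^2)^k .
\]
Thus \eqref{E:stab} is equivalent to linear convergence of Landweber's method, uniformly in $f$. It also implies linear convergence of the conjugate gradient method; see \cite[Section 2]{HN}.

\subsection{Tools from microlocal analysis}

For a unit covector $\rho=(x,\xi)\in S^*\Om$ let $\gamma_\rho$ be its geodesic. It leaves $\Om$ at the parameters $\pm t_\pm$, with $t_\pm\in(0,\infty]$, through the points $y_\pm$. We put
\[
\pi_0(\rho)=x,\qquad \pi_\pm(\rho)=(y_\pm,t_\pm)\in\Sigma ,
\]
and regard these maps as homogeneous of degree zero. If $t_\pm=\infty$, we say that $\pi_\pm\notin\Gamma$. Reversing $\xi$ exchanges the two signs. We use the following standard facts, with $P=(-c^2\Delta)^{1/2}$.

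\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For sources supported in a compact subset of $\Om$, $\Lo$ is the sum of two elliptic Fourier integral operators (FIOs) of order zero. They are associated with canonical transformations $\kappa_\pm$ whose base components are $\pi_\pm$ \cite[Proposition 3]{SU}. The ranges of $\kappa_\pm$ are disjoint, since the variable dual to $t$ has opposite signs on them.
\item\label{F2} If $v_n\rightharpoonup0$ in $L^2_{\rm loc}$, a subsequence has a defect measure $\mu$ on the cosphere bundle. This means that $\langle Qv_n,v_n\rangle\to\int q\,\dd\mu$ for every compactly supported pseudodifferential operator $Q$ of order zero with principal symbol $q$ \cite{Ge}. By Egorov's theorem, an elliptic FIO $U$ of order zero multiplies $\mu$ by the symbol of $U^*U$ and transports it by its canonical transformation.
\item\label{F3} Microlocally along a geodesic segment without conjugate points, and up to terms of lower order, the kernel of $\cos(tP)$ for $t>0$ is
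\[
a(x,x')\int_\R e^{\ii\lambda(t-r(x,x'))}(\ii\lambda)^{(d-1)/2}\,\dd\lambda .
\]
Here $a>0$ is smooth and $r$ is the length of the nearby geodesic from $x'$ to $x$. This is the leading term of Hadamard's parametrix \cite[Section 17.4]{Ho}.
\item\label{F4} A germ of a canonical transformation of $\R^{2d}$ extends to the time-one map $\kappa$ of a compactly supported time-dependent Hamiltonian. The corresponding unitary propagator $F=F(h)$ is a semiclassical FIO. If $a$ is linear or belongs to the class $S(1)$ of symbols with all derivatives bounded, then $F^*a^wF=(a\circ\kappa)^w+h\,e^w$ with $e\in S(1)$ \cite[Chapter 11]{Zw}. Here $a^w=a^w(x,hD)$ is the Weyl quantization.
\item\label{F5} If a solution of the wave equation vanishes on $O\times(-\tau,\tau)$ with $O$ open, it vanishes wherever $|t|+\dist(x,O)<\tau$ \cite{Ta}.
\end{enumerate}

\section{The stability criterion for PAT}\label{S:main}

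A covector $\rho$ over $\overline\Om_0$ is \emph{borderline} if neither $\pi_+(\rho)$ nor $\pi_-(\rho)$ lies in $\Int S\times(0,T)$. The visibility condition says that there are no such covectors. We assume:
\begin{itemize}
\item[(NC)] If $\rho$ is borderline, no two points of $\gamma_\rho$ with parameters in $[-\min(t_-,T),\min(t_+,T)]$ are conjugate.
\end{itemize}

\begin{definition}
A borderline covector $\rho=(x,\xi)$ is \emph{critical} if, possibly after reversing $\xi$, one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $t_+=t_-=T$, and $\gamma_\rho$ is perpendicular to $\partial\Om$ at $y_+$ and $y_-$.
\item $x\in\partial\Om_0$, $t_+=T$, and $\gamma_\rho$ is perpendicular to $\partial\Om_0$ at $x$ and to $\partial\Om$ at $y_+$.
\end{enumerate}
Its \emph{critical segment} joins $y_-$ to $y_+$ in case (I), and $x$ to $y_+$ in case (II). Let $r$ be the length of nearby geodesics as a function of their endpoints. The segment is called
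\begin{itemize}
\item \emph{free}, if $x\in\Om_0$ in case (I), and if $\pi_-(\rho)\notin\Gamma$ in case (II);
\item \emph{maximal}, if its endpoints on $\partial\Om$ lie in $\Int S$ and it is a local maximum of $r$, on $\partial\Om\times\partial\Om$ in case (I) and on $\partial\Om\times\overline\Om_0$ in case (II);
\item \emph{focusing}, if the Hessian of $r$ has rank $d-1$, on $\partial\Om\times\partial\Om$ in case (I) and on $\partial\Om\times\partial\Om_0$ in case (II).
\end{itemize}
\end{definition}

By (NC), the mixed block of this Hessian is invertible, so $d-1$ is its least possible rank. For example, every diameter of a Euclidean ball is focusing.

\begin{theorem}\label{T:main}
Assume \textup{(NC)} and let $i\in\{0,1\}$. If the invisibility condition holds, the problem is ill-posed. If it fails, then $\Lo$ is injective, every free critical segment is maximal, and the following statements hold.
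\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that every critical covector has a maximal critical segment, which is not focusing in case $d$ is even. Then \eqref{E:stab} holds.
\item If $d$ is even and some free critical segment is focusing, then \eqref{E:stab} fails.
\end{enumerate}
In particular, suppose that all critical segments are free. Then the problem is well-posed if and only if the invisibility condition fails and, in case $d$ is even, no critical segment is focusing.
\end{theorem}

\begin{proof}
Under the invisibility condition, take normalized wave packets concentrating at an unobserved covector over $\Om_0$. By \ref{F1}, their data tend to zero on $\Gamma$.

Suppose now that this condition fails. The unobserved covectors form an open set, so
\begin{equation}\label{E:cv}
\pi_+(\rho)\in\Gamma\quad\text{or}\quad\pi_-(\rho)\in\Gamma\qquad\text{for every $\rho$ over $\overline\Om_0$.}
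\end{equation}
Free segments are maximal by Lemma~\ref{L:geo}, injectivity is Lemma~\ref{L:inj}, and (b) is Proposition~\ref{P:unstable}.

If \eqref{E:stab} fails, injectivity gives $f_n\in\X_i$ with
\begin{equation}\label{E:sing}
\|f_n\|_{\X_i}=1,\qquad f_n\rightharpoonup0,\qquad\|\Lo f_n\|_{\Y_i}\to0 .
\end{equation}
Pass to a subsequence such that $\nabla^if_n$ has a defect measure $\mu$. Then $\mu\ne0$, and by \ref{F1} and \ref{F2} it is supported on the borderline covectors. Proposition~\ref{P:noncrit} excludes the non-critical ones from its support. Under the hypothesis of (a), Proposition~\ref{P:crit} excludes the critical ones. This contradiction proves (a).
\end{proof}

\begin{corollary}\label{C:ae}
There is a closed null set $\mathcal E\subset(0,\infty)$, depending only on $c$, $\Om$ and $\Om_0$, with the following property. If $T\notin\mathcal E$ and \textup{(NC)} holds, then \eqref{E:star} is true for $i=0$ and $i=1$. In particular, if $\overline\Om$ has no conjugate points, this applies to every closed set $S$.
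\end{corollary}

\begin{proof}
Let $\mathcal E$ consist of the $T$ for which some covector over $\overline\Om_0$, borderline or not, satisfies (I) or (II). It is closed by compactness. By the first variation formula \eqref{E:var} below, in case (I) the number $2T$ is a critical value of $t_++t_-$. In case (II), $T$ is a critical value of $t_+$ restricted to the covectors over $\partial\Om_0$. Sard's theorem shows that $\mathcal E$ is null. For $T\notin\mathcal E$ there are no critical covectors.
\end{proof}

\begin{remark}
Under the visibility condition, both (NC) and the hypothesis of (a) are void, and $\Om_0$ can be enlarged to a smooth set. Theorem~\ref{T:main} therefore contains the estimate of \cite{HN}, without the assumption of injectivity. It applies unchanged to data weights that are bounded above and below by positive constants on $\Gamma$.
\end{remark}

In the rest of this section we assume (NC) and \eqref{E:cv}.

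\subsection{Geometry of the borderline rays}

Let $A=\Sigma\setminus\Gamma$. Write $\Om_0=\{\phi>0\}$, where $\phi$ is smooth, vanishes exactly on $\partial\Om_0$, and has $\dd\phi\neq0$ there.

Let $\rho_0=(x_0,\xi_0)$ be borderline with $\pi_\pm(\rho_0)\in\Gamma$. By (NC), each of the pairs $(x,y_\pm)$, $(\pi_+,y_-)$ and $(y_+,\pi_-)$ is a coordinate system on $S^*\Om$ near $\rho_0$. For $j\in\{0,+,-\}$, let $V_j\subset T^*_{\rho_0}(S^*\Om)$ be spanned by the components of $\dd\pi_j$. With $\vartheta=\xi\cdot\dd x$, the first variation formula reads
\begin{equation}\label{E:var}
\dd t_\pm=\pm\langle\dot\gamma(\pm t_\pm),\dd y_\pm\rangle\mp\vartheta .
\end{equation}
So every $V_j$ contains $\vartheta$. Counting dimensions gives
\begin{equation}\label{E:V}
V_j\cap V_k=\R\vartheta\qquad(j\ne k).
\end{equation}
Moreover, $\dd t_\pm\in\R\vartheta$ exactly when the geodesic is perpendicular to $\partial\Om$ at $y_\pm$. If $x_0\in\partial\Om_0$, then $\dd\phi\in\R\vartheta$ exactly when it is perpendicular to $\partial\Om_0$.

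\begin{lemma}\label{L:geo}
Every free critical segment is maximal. If a borderline covector $\rho_0$ is not critical, then $x_0\in\partial\Om_0$, $\pi_\pm(\rho_0)\in\Gamma$ and $\dd\phi\notin\R\vartheta$. Moreover, possibly after reversing $\xi_0$, one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $t_-<T$;
\item $t_+=t_-=T$, $y_\pm\in\Int S$, and $\dd\phi+\lambda_+\dd t_++\lambda_-\dd t_-=0$ with $\lambda_\pm>0$. Any two of these three differentials are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_0$ be borderline, and suppose first that $\pi_-(\rho_0)\notin\Gamma$. By \eqref{E:cv}, $\pi_+\in\Gamma$ for all nearby covectors over $\overline\Om_0$. In the coordinates $(x,y_+)$ this says that $y_+\in\Int S$ and that $r\le T$ on $\partial\Om\times\overline\Om_0$ near $(y_+,x_0)$. Since $\rho_0$ is borderline, $t_+=T$. Since $\dd_xr\ne0$, this maximum forces $x_0\in\partial\Om_0$ and both perpendicularity conditions. So $\rho_0$ is of type (II), and its segment is maximal.

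From now on let $\pi_\pm(\rho_0)\in\Gamma$. Both points then lie in $\overline A$. Regard $\phi$ as a function of the coordinates $(a,y')=(\pi_+,y_-)$. By \eqref{E:cv},
\begin{equation}\label{E:prod}
\phi(a,y')\le0\qquad\text{for } a\in\overline A,\ y'\in\overline{\partial\Om\setminus S}\ \text{ near the given points.}
\end{equation}
In particular, $y_-\in\partial S$ implies $x_0\in\partial\Om_0$, and so does $y_+\in\partial S$ by symmetry. Hence a free segment of type (I) has its endpoints in $\Int S$. It is maximal, because the midpoint of a nearby longer geodesic would violate \eqref{E:cv}.

Suppose that $t_-<T$. Then $y_-\in\partial S$, so $x_0\in\partial\Om_0$. Assume that $\dd\phi\in\R\vartheta$. By \eqref{E:var}, $\partial_t\phi\ne0$, where $a=(y,t)$. If $y_+$ were in $\partial S$, then $\overline A$ would contain $\{y_+\}\times(0,\infty)$, contradicting \eqref{E:prod}. Thus $y_+\in\Int S$ and $t_+=T$. Now \eqref{E:prod} gives $\partial_y\phi=0$, so $\rho_0$ is of type (II). This settles case (A).

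It remains to treat $t_+=t_-=T$. The inequalities $\phi>0$, $t_+>T$ and $t_->T$ have no common solution. Hence there is a nontrivial relation
\[
\lambda_0\dd\phi+\lambda_+\dd t_++\lambda_-\dd t_-=0,\qquad\lambda_j\ge0,
\]
with $\lambda_0=0$ if $x_0\in\Om_0$. Suppose that one coefficient vanishes, or that one of the differentials lies in $\R\vartheta$. By \eqref{E:V}, two of the differentials that occur then lie in $\R\vartheta$, so $\rho_0$ is critical.

Otherwise we may take $\lambda_0=1$, and the differentials are pairwise independent by \eqref{E:V}. If $y_-\in\partial S$, then \eqref{E:prod} gives $\partial_y\phi=0$. Thus $\dd\phi=\alpha\,\dd t_++\beta\cdot\dd y_-$ for some $\alpha,\beta$, and
\[
(\alpha+\lambda_+)\,\dd t_+=-\lambda_-\dd t_--\beta\cdot\dd y_- .
\]
The right side is a nonzero element of $V_-$. Therefore $\dd t_+\in\R\vartheta$, a contradiction. The same argument applies to $y_+$.
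\end{proof}

We regard elements of $V_j$ as covectors on $T^*\R^d$ by homogeneity. Their Poisson brackets at $\rho_0$ are then defined.

\begin{lemma}\label{L:bracket}
If $\ell_j\in V_j$, $\ell_0+\ell_++\ell_-=0$ and $\ell_0\notin\R\vartheta$, then $\{\ell_+,\ell_-\}\ne0$.
\end{lemma}

\begin{proof}
Let $r_\pm(x)=r(y_\pm,x)$. The Hamilton vector of $\ell_j$ is tangent to the fibre of $\pi_j$, since the components of $\pi_j$ Poisson commute. The fibre of $\pi_0$ is vertical, and that of $\pi_\pm$ is conormal to a level set of $r_\pm$. The three Hamilton vectors add up to zero, and $\xi_0=-\nabla r_+=\nabla r_-$. Up to radial vectors, those of $\ell_+$ and $\ell_-$ are therefore
\[
(v,-\nabla^2r_+\,v)\quad\text{and}\quad(-v,-\nabla^2r_-\,v),\qquad \xi_0\cdot v=0 .
\]
If $v=0$, all three vectors are radial and $\ell_0\in\R\vartheta$. So $v\ne0$. Up to sign, the symplectic product of the two vectors is $\nabla^2(r_++r_-)(v,v)$. This is the index form of a nonzero broken Jacobi field vanishing at $y_\pm$, and it is positive by (NC).
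\end{proof}

\subsection{Microlocal analysis at non-critical rays}

Let $f_n$ satisfy \eqref{E:sing} and have the defect measure $\mu$.

\begin{proposition}\label{P:noncrit}
A non-critical borderline covector $\rho_0$ does not belong to $\supp\mu$.
\end{proposition}

\begin{proof}
Suppose that it does. Use coordinates $(y,t)$ to identify neighborhoods of $\pi_\pm(\rho_0)$ with open sets in $\R^d$. Let $A_\pm$ be the parts of $A$ in these sets, and put $A_0=\Om_0$. Extend the germs of $\kappa_\pm$ at $\rho_0$ as in \ref{F4}, with unitary operators $F_\pm$, and let $F_0=I$. We continue to write $\pi_j$ for the base components. Let $Z=(x,hD_x)$.

Lemma~\ref{L:loc} provides a sequence of numbers $h\to0$ and $M\to\infty$ with $M^3h^{1/4}\to0$, and of unit vectors $w$, such that $\zeta:=\langle Zw,w\rangle\to\rho_0$ and
\begin{equation}\label{E:loc}
\|(Z-\zeta)w\|\le CMh^{1/2},\qquad \|D_jF_jw\|\to0 .
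\end{equation}
Here $D_j(a)=\min\{h^{-1/2}\dist(a,A_j),M^3\}$, with the Euclidean distance in the coordinates. All limits below are taken along this sequence.

\emph{Step 1: the mean positions lie on one ray.} Put $a_j=\pi_j(\zeta)$, and let $\E_j$ be the expectation for the probability measure $|F_jw(a)|^2\dd a$. By \ref{F4}, $F_j^*xF_j=\pi_j^w+O(h)$. Taylor's formula at $\zeta$, to first and to second order, has remainder coefficients bounded in $S(1)$. Together with \eqref{E:loc} it gives
\begin{equation}\label{E:mean}
\E_j|a-a_j|^2\le CM^2h,\qquad|\E_j(a-a_j)|\le CM^2h .
\end{equation}
In the second estimate the linear term drops out, because $\langle(Z-\zeta)w,w\rangle=0$.

\emph{Step 2: support functions.} For bounded covectors $\ell_j$, which may vary along the sequence, define
\[
X_j(a)=h^{-1/2}\ell_j\cdot(a-a_j),\qquad \sigma_j=\sup\{X_j(a):a\in A_j,\ |a-a_j|\le M^3h^{1/2}\}.
\]
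We claim that
\begin{equation}\label{E:support}
\E_j|X_j-\sigma_j|=\sigma_j+o(1).
\end{equation}
Let $Y=h^{-1/2}|a-a_j|$. By \eqref{E:loc}, \eqref{E:mean} and Chebyshev's inequality, some point has $Y\le CM$ and $D_j<1$. Hence $\dist(a_j,A_j)\le CMh^{1/2}$ and $\sigma_j\ge-CM$.

If $Y\le M^3/4$, a point of $\overline A_j$ nearest to $a$ lies inside the ball defining $\sigma_j$. Then $X_j-\sigma_j\le CD_j$. If $Y>M^3/4$, then $X_j-\sigma_j\le CY\le CY^2/M^3$. Thus
\[
\E_j(X_j-\sigma_j)_+\le C\,\E_jD_j+C/M\to0 .
\]
Since $\E_jX_j=O(M^2h^{1/2})\to0$, the claim follows. In particular $\sigma_j\ge-o(1)$.

\emph{Step 3: use of the geometry.} Take $\ell_0=-\dd\phi(a_0)$. On balls of radius $M^3h^{1/2}$, the error in linearizing a smooth function is $O(M^6h)=o(h^{1/2})$. Since $\phi>0$ on $A_0$, we obtain
\begin{equation}\label{E:sigma0}
\sigma_0\le h^{-1/2}\phi(a_0)+o(1).
\end{equation}

In case (A) of Lemma~\ref{L:geo}, take $\ell_+=\partial_a\phi$ and $\ell_-=\partial_{y'}\phi$ at $\zeta$, in the coordinates of \eqref{E:prod}. Points $(y',t')\in A_-$ close to $a_-$ have $y'\notin S$, because $t'<T$. So \eqref{E:prod} gives
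\[
h^{-1/2}\phi(a_0)+\sigma_++\sigma_-\le o(1).
\]
With \eqref{E:sigma0} we get $\sigma_0+\sigma_++\sigma_-\le o(1)$, and hence $\sigma_\pm\to0$.

In case (B), take $\ell_\pm=-\lambda_\pm\dd t$. Locally $A_\pm=\{t>T\}$, so $\sigma_\pm\le\lambda_\pm h^{-1/2}(t_\pm(\zeta)-T)$. Therefore $\phi$, $t_+-T$ and $t_--T$ are all at least $-o(h^{1/2})$ at $\zeta$. Suppose that $\sigma_+$ stays above a positive constant along a subsequence. Since $\dd\phi$ and $\dd t_-$ are independent, a displacement of $\zeta$ by $o(h^{1/2})$ makes all three functions positive. This contradicts \eqref{E:cv}. The same holds for $\sigma_-$, and again $\sigma_\pm\to0$.

In both cases \eqref{E:support} yields $\E_\pm|X_\pm|\to0$. The pullbacks $\ell_j\cdot\dd\pi_j(\zeta)$ converge to covectors as in Lemma~\ref{L:bracket}. Hence $\{\ell_+\cdot\pi_+,\ell_-\cdot\pi_-\}(\zeta)$ tends to a number $b\ne0$.

\emph{Step 4: the uncertainty principle.} Let $\hat X_\pm=F_\pm^*X_\pm F_\pm$. Then
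\[
\|(e^{\ii s\hat X_\pm}-I)w\|^2\le2|s|\,\E_\pm|X_\pm|\to0 .
\]
By \ref{F4}, $\ii[\hat X_+,\hat X_-]=\{\ell_+\cdot\pi_+,\ell_-\cdot\pi_-\}^w+O(h)$. This operator is uniformly bounded, and by \eqref{E:loc} it maps $w$ to $bw+o(1)$. Apply the identity
\[
[e^{\ii\hat X_+},e^{\ii\hat X_-}]=-\int_0^1\!\!\int_0^1e^{\ii(1-s)\hat X_+}e^{\ii(1-t)\hat X_-}[\hat X_+,\hat X_-]\,e^{\ii t\hat X_-}e^{\ii s\hat X_+}\,\dd t\,\dd s
\]
to $w$. The left side tends to zero, while the right side is $\ii bw+o(1)$. This is a contradiction.
\end{proof}

\subsection{Microlocal analysis at critical rays}

Fix a critical covector $\rho_0$ with a maximal segment, and put $m=d-1$. Near $\pi_+(\rho_0)$ we use coordinates $(s,z)$, where $s=t-T$ and $z\in\R^m$ is centered at $y_+$. For type (I), let $(s',z')$ be coordinates of the same kind at $\pi_-(\rho_0)$. For type (II), let them be boundary normal coordinates at $x_0$, with $\Om_0=\{s'>0\}$. Given $f_n\rightharpoonup0$ in $\X_i$, define in these two patches
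\[
g_n=\partial_t^i\Lo f_n,\qquad g_n'=\begin{cases}\partial_t^i\Lo f_n&\text{for type (I)},\\ \partial_{s'}^if_n&\text{for type (II)}.\end{cases}
\]
Let $\Phi=t+t'-r$ for type (I) and $\Phi=t-r$ for type (II). Maximality gives
\begin{equation}\label{E:Phi}
\Phi=s+s'\bigl(1+O(|(s',z,z')|)\bigr)+\psi(z,z'),\qquad\psi\ge0,\quad\psi(0,0)=0 .
\end{equation}
Let $H=\psi_{zz}$, $G=\psi_{zz'}$ and $H'=\psi_{z'z'}$ at the origin. The Hessian of $\psi$ is positive semidefinite and $G$ is invertible. Hence $H>0$ and $H'\ge G^TH^{-1}G$, with equality exactly in the focusing case. Consequently
\[
\theta:=\Bigl|\sin\frac{\pi m}2\Bigr|\,\frac{|\det G|^{1/2}}{(\det H\det H')^{1/4}}
\]
satisfies $\theta\le1$. We have $\theta=1$ exactly when $d$ is even and the segment is focusing.

\begin{lemma}\label{L:R}
Microlocally near the covectors $\pm\dd s$ at the origin, $g_n=Rg_n'+o(1)$ in $L^2$. Here $R$ is an FIO of order zero with kernel
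\begin{equation}\label{E:R}
\frac{b\,|\det G|^{1/2}}{(2\pi)^{1+m/2}}\int_\R e^{\ii\lambda\Phi}(\ii\lambda)^{m/2}\,\dd\lambda ,
\end{equation}
and $b$ is a real smooth function supported near the origin, with $b_0:=b(0)\ne0$. The symbol of $R^*R$ at $\pm\dd s'$ is $b_0^2$. For every $\eta>0$ there is a neighborhood of the origin such that
\begin{equation}\label{E:Hankel}
|\langle Rk,l\rangle|\le(\theta+\eta)\,|b_0|\,\|k\|\,\|l\|
\end{equation}
for all $k,l\in L^2$ supported in that neighborhood and in $\{s'\ge0\}$ and $\{s\ge0\}$, respectively.
\end{lemma}

\begin{proof}
Terms of lower order are compact and contribute $o(1)$. For $i=0$ and type (II), formula \eqref{E:R} is \ref{F3}.

For type (I), let $U_\pm$ be $\Lo$, microlocalized near $(x_0,\pm\xi_0)$ (both signs) and restricted to the patch at $\pi_\pm(\rho_0)$. Microlocally we may take $R=U_+(U_-^*U_-)^{-1}U_-^*$, with adjoints for the measure $c^{-2}\dd x$. We have
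\[
2\cos(tP)\cos(t'P)=\cos((t+t')P)+\cos((t-t')P).
\]
The kernel of the last term vanishes on the two patches, by finite speed of propagation. So \ref{F3}, applied to the critical segment, shows that $U_+U_-^*$ has the form \eqref{E:R}. The principal symbol of $U_-^*U_-$ is positive, and it is even because $\Lo$ is real. It therefore only multiplies $b$ by a positive function.

For $i=1$, note that $\partial_sR=\tilde R\partial_{s'}$ modulo operators of order zero, where $\tilde R$ has the amplitude $-b\,\Phi_s/\Phi_{s'}$. The value of the symbol of $R^*R$ follows by stationary phase, since the Monge--Amp\`ere determinant of $\Phi$ at the origin has modulus $|\det G|$.

For $s,s'>0$ we have $\Phi>0$. There, rotating the contour turns \eqref{E:R} into
\begin{equation}\label{E:Laplace}
-\frac b\pi\,\sin\frac{\pi m}2\,|\det G|^{1/2}\int_0^\infty e^{-\lambda\Phi}\Bigl(\frac\lambda{2\pi}\Bigr)^{m/2}\dd\lambda .
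\end{equation}
Given $\eps>0$, work on a product of small closed balls on which $\Phi\ge s+(1-\eps)s'+\psi$, $\psi_{zz}\ge(1-\eps)H$ and $\psi_{z'z'}\ge(1-\eps)H'$. For fixed $z$, expand $\psi(z,\cdot)$ at its minimum point in the ball. Since $\psi\ge0$, this gives
\[
\int e^{-\lambda\psi}\,\dd z'\le\Bigl(\frac{2\pi}{(1-\eps)\lambda}\Bigr)^{m/2}(\det H')^{-1/2},
\]
and likewise for the integral over $z$. By Schur's test, the operator with kernel $(\lambda/2\pi)^{m/2}e^{-\lambda\psi}$ has norm at most $(1-\eps)^{-m/2}(\det H\det H')^{-1/4}$, uniformly in $\lambda$. The remaining factors are Laplace transforms in $s$ and $(1-\eps)s'$. The Laplace transform has norm $\sqrt\pi$ on $L^2(0,\infty)$, and \eqref{E:Hankel} follows.
\end{proof}

\begin{proposition}\label{P:crit}
Let $f_n$ satisfy \eqref{E:sing}. If $\theta<1$, then $\rho_0\notin\supp\mu$.
\end{proposition}

\begin{proof}
We have $g_n\to0$ in $L^2$ on $\{s<0\}$ and $g_n'\to0$ on $\{s'<0\}$. Let $\nu$ be the defect measure of $g_n$, restricted to a small conic neighborhood of the covectors $\pm\dd s$ at the origin. Through the canonical relation of $R$, a point of $\supp\nu$ corresponds to $(s,z,s',z')$ with $s,s'\ge0$ and $\Phi=0$. By \eqref{E:Phi}, $s=s'=\psi=0$, and hence $\dd\psi=0$. So the two covectors are multiples of $\dd s$ and $\dd s'$. Also $z'=\omega(z)$, where $\omega$ is the local diffeomorphism defined by $\psi_z(z,\omega(z))=0$.

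We need a directional cutoff that almost preserves the half-space. Let $q\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1]$ and equal one on $[2,\infty)$. Let $Q_\eps$ be the Fourier multiplier $q(\eps\log(|\tau|/|\varsigma|))$, where $(\tau,\varsigma)$ is dual to $(s,z)$. Its symbol equals one near $\pm\dd s$, and its support shrinks to these directions as $\eps\to0$. For fixed $\varsigma$, the commutator $[Q_\eps,1_{s>0}]$ has a kernel in $(\tau,\tau')$ bounded by
\[
C\eps\,\frac{\bigl|\log|\tau/\tau'|\bigr|}{|\tau-\tau'|}.
\]
Schur's test with the weight $|\tau|^{-1/2}$ gives $\|[Q_\eps,1_{s>0}]\|\le C\eps$.

Fix $\eta$ with $(\theta+\eta)(1+\eta)<1$. Choose a real cutoff $\chi$ with small support and $\chi(0)=1$, and put $\chi'(s',z')=\chi(s',\omega^{-1}(z'))$. Let $\tilde\chi$ equal one near both supports, and be supported where \eqref{E:Hankel} holds. Set
\[
l_n=\tilde\chi Q_\eps\chi g_n,\qquad k_n=\tilde\chi Q_\eps\chi'g_n',\qquad J=\int\chi^2\,\dd\nu .
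\]
The description of $\supp\nu$, Lemma~\ref{L:R} and \ref{F2} show that for all small $\eps$,
\[
\langle Rk_n,l_n\rangle\to J,\qquad\|l_n\|^2\to J,\qquad\limsup|b_0|\,\|k_n\|\le(1+\eta)J^{1/2}.
\]
The parts of $l_n$ and $k_n$ in the negative half-spaces have norm at most $C\eps+o(1)$. Thus \eqref{E:Hankel} gives
\[
J\le(\theta+\eta)(1+\eta)J+C\eps .
\]
Letting $\eps\to0$ shows that $J=0$. By \ref{F1} and \ref{F2}, $\mu$ vanishes near $\rho_0$.
\end{proof}

\begin{proposition}\label{P:unstable}
If the segment is free and $\theta=1$, then \eqref{E:stab} fails.
\end{proposition}

\begin{proof}
Since $H'=G^TH^{-1}G$, the quadratic part of $\psi$ is $\psi_2=\frac12|H^{1/2}z+H^{-1/2}Gz'|^2$. Let $K$ be the operator on $L^2((0,\infty)\times\R^m)$ with kernel
\[
\frac{|\det G|^{1/2}}\pi\int_0^\infty e^{-\lambda(s+s'+\psi_2)}\Bigl(\frac\lambda{2\pi}\Bigr)^{m/2}\dd\lambda .
\]
After linear changes of $z$ and $z'$, implemented unitarily, this is a convolution in $z$ with a positive kernel of total mass $1/(\pi(s+s'))$. The constant $\pi$ in Hilbert's inequality is sharp, so $\|K\|=1$.

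Given $\eta\in(0,1)$, choose unit vectors $k,l\in C_0^\infty((0,\infty)\times\R^m)$ with $|\langle Kk,l\rangle|>1-\eta$. By density we may assume that $k=\partial_{s'}^i\tilde k$ with $\tilde k$ in the same class. Put
\[
k_n=n^{1+m/2}k(n^2s',nz'),\qquad l_n=n^{1+m/2}l(n^2s,nz),\qquad\tilde k_n=n^{1+m/2-2i}\,\tilde k(n^2s',nz') .
\]
Then $k_n=\partial_{s'}^i\tilde k_n$. The sequence $\tilde k_n$ tends weakly to zero in $H^i$ and concentrates microlocally at the covectors $\pm\dd s'$ at the origin.

For type (II), take $f_n=\tilde k_n$. For type (I), take $f_n=\varphi\,U_-^{-1}\tilde k_n$, where $U_-^{-1}$ is a microlocal parametrix and $\varphi\in C_0^\infty(\Om_0)$ equals one near $x_0$. Such a $\varphi$ exists because the segment is free. In both cases $f_n\in\X_i$ concentrates at $(x_0,\pm\xi_0)$, and $\liminf\|f_n\|_{\X_i}$ has a positive lower bound independent of $\eta$. Moreover, $g_n'=k_n+o(1)$ and $g_n=Rk_n+o(1)$.

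Lemma~\ref{L:R} gives $\|g_n\|\to|b_0|$. Rescaling \eqref{E:Laplace} gives $|\langle g_n,l_n\rangle|\to|b_0|\,|\langle Kk,l\rangle|$. Since $l_n$ is supported in $\{s>0\}$,
\[
\limsup\|1_{s<0}\,g_n\|^2\le2\eta b_0^2 .
\]
For type (I), the data on $\Gamma$ near $\pi_-(\rho_0)$ tend to zero because $k_n$ is supported in $\{s'>0\}$. For type (II), the point $\pi_-(\rho_0)$ is not in $\Gamma$. Elsewhere on $\Gamma$ the data tend to zero by \ref{F1}. Hence $\limsup\|\Lo f_n\|_{\Y_i}\le C\eta^{1/2}$, and $\eta$ was arbitrary.
\end{proof}

\section{Examples}\label{S:ex}

Each statement in this section holds for both $i=0$ and $i=1$.

\subsection{Complete data at the critical time}

Let $S=\partial\Om$, and let $\overline\Om$ be nontrapping and without conjugate points. Let $D$ be the largest length of a geodesic in $\overline\Om$. Suppose that $\Om_0$ contains the midpoints of all geodesics of that length.

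\begin{corollary}
The problem is well-posed for $T>D/2$ and ill-posed for $T<D/2$. For $T=D/2$ it is ill-posed exactly when $d$ is even and some geodesic of length $D$ is focusing.
\end{corollary}

\begin{proof}
The visibility condition holds for $T>D/2$, and the invisibility condition for $T<D/2$. For $T=D/2$, the borderline covectors are those at the midpoints of the longest geodesics, in the direction of these geodesics. They are of type (I) and free, so Theorem~\ref{T:main} applies.
\end{proof}

Let $d=2$ and $c=1$, and let $k_1,k_2$ be the curvatures of $\partial\Om$ at the ends of a diameter. The Hessian of $D-r$ has diagonal entries $k_j-1/D$ and off-diagonal entries $\pm1/D$. So the diameter is focusing exactly when $1/k_1+1/k_2=D$. Half-time data are therefore stable for a noncircular ellipse and unstable for a disc. For a ball, they are stable exactly when $d$ is odd. This disproves \eqref{E:star} in every even dimension.

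\subsection{Partial data, source touching the boundary of the visible region}

Let $c=1$, $S=\partial\Om\cap\{x_d\ge0\}$ and $T\ge\operatorname{diam}\Om$. Let $\Om_0\subset\{x_d>0\}$, where $\partial\Om_0$ may touch the plane $\{x_d=0\}$ or contain a piece of it. Every chord through $\Om_0$ has an endpoint in $S$. There are no critical covectors, because $t_\pm<T$. So the problem is well-posed.

Hence, for each compact $\mathcal K\subset\Om$, one constant in \eqref{E:stab} serves for all sources supported in $\mathcal K\cap\{x_d\ge0\}$. The visibility condition gives this only on $\mathcal K\cap\{x_d\ge\eps\}$, with no control of the constant as $\eps\to0$.

\subsection{Partial data on a sphere}

Let $c=1$, and let $\Om$ and $\Om_0$ be concentric balls of radii $r_1>r_0$. Let $S\ne\partial\Om$ be any closed set.

\begin{corollary}\label{C:ball}
The problem is well-posed if and only if both of the following hold:
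\begin{enumerate}[label=\textup{(\alph*)}]
\item no chord with both endpoints outside $S$ meets $\Om_0$;
\item $T>r_1+r_0$, or $T=r_1+r_0$ and $d$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
If $T<r_1+r_0$, a diameter ending outside $S$ gives an unobserved covector over $\Om_0$. If $T\ge r_1+r_0$, the invisibility condition fails exactly when (a) holds. Assume (a). For $T>r_1+r_0$ there are no critical covectors. For $T=r_1+r_0$, the critical segments are the radial segments of type (II) through the center with $y_-\notin\Int S$. By (a) they have $y_+\in\Int S$, so they are maximal. They are focusing by symmetry, and those with $y_-\notin S$ are free.
\end{proof}

\begin{remark}
For $T=r_1+r_0$, every ray from the open set $\Om_0$ arrives at a time $t<T$. If the complement of $S$ is a small cap and $d$ is even, the problem is nevertheless ill-posed. The visibility condition in \cite[Theorem 3.4]{HN} must therefore be read over $\overline\Om_0$, as it is in \cite{SU}.
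\end{remark}

\section{Conclusion and outlook}\label{S:outlook}

In the absence of conjugate points, we have determined when PAT is well-posed, and hence when Landweber's method converges linearly, for every closed detector set and almost every observation time. At the remaining times we have done so whenever the critical segments are free. The equivalence \eqref{E:star} then holds in odd dimensions, and it fails in even dimensions precisely in the presence of focusing.

The classification is not complete. A critical segment fails to be free when a segment of type (I) has its midpoint on $\partial\Om_0$, or when the opposite ray of a segment of type (II) ends on the edge of $\Gamma$. Theorem~\ref{T:main}(a) covers such a segment if it is maximal and $\theta<1$, but otherwise we do not decide the case. We expect that \eqref{E:star} holds for all $T$ in odd dimensions under (NC). Borderline geodesics with conjugate points also remain open, since both Lemma~\ref{L:bracket} and formula \eqref{E:R} depend on (NC).

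\appendix

\section{Injectivity}

The following argument adapts those of \cite{FPR} and \cite[Theorem 2]{SU}. It does not require the speed to be constant outside $\Om$.

\begin{lemma}\label{L:inj}
Assume \textup{(NC)} and \eqref{E:cv}. If $f\in\X_i$ and $\|\Lo f\|_{\Y_i}=0$, then $f=0$.
\end{lemma}

\begin{proof}
In both cases $\Lo f=0$ on $\Gamma$, since $\Lo f$ vanishes for small $t$. Suppose that $\mathcal K=\supp f$ is nonempty. Then $\mathcal K\cap\Om_0$ has positive measure, so it contains two distinct points $x,x'$ joined by a short geodesic in $\Om_0$. Let $\rho$ be the direction of this geodesic at $x$.

If $\rho$ is not borderline, then $\dist(x,y)<T$ for some $y\in\Int S$. If it is borderline, Lemma~\ref{L:geo} shows that it is of type (I) and free, and then $\dist(x',y_+)<T$ with $y_+\in\Int S$. In either case there is $y\in\Int S$ with $\tau:=\dist(y,\mathcal K)<T$.

Let $B_\delta$ be the closed geodesic ball of radius $\delta$ about $y$. Choose $\delta<\tau$ such that $B_{2\delta}\cap\partial\Om\subset S$ and $\tau+2\delta<T$. A shortest geodesic from $\mathcal K$ to $y$ stays in $\Om$ until it reaches $y$. By the triangle inequality and its equality case, $\dist(\cdot,\mathcal K)>\tau-\delta$ on $B_\delta\setminus\Om$. By compactness, there is $\eps\in(0,\delta/3)$ such that
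\[
\dist(\cdot,\mathcal K)>\tau-\delta+\eps\qquad\text{on }B_{\delta+3\eps}\setminus\Om .
\]

Extend $p$ evenly in $t$, and mollify it in $t$ at a scale smaller than $\eps$. The result is a smooth solution. It vanishes on $B_{\delta+3\eps}\setminus\Om$ for $|t|\le\tau-\delta$, and on $B_{\delta+3\eps}\cap\partial\Om$ for $|t|\le\tau+3\eps$. The energy inequality for the exterior Dirichlet problem shows that it vanishes for $x\notin\Om$ and $\tau-\delta\le|t|\le\tau+3\eps-\dist(x,y)$.

Removing the mollification, we find that $p=0$ on $(\Int B_\eps\setminus\overline\Om)\times(-\tau-2\eps,\tau+2\eps)$. By \ref{F5}, $f$ vanishes within distance $\tau+\eps$ of $y$. This contradicts the definition of $\tau$.
\end{proof}

\section{Localization in phase space}

We keep the notation from the proof of Proposition~\ref{P:noncrit}.

\begin{lemma}\label{L:loc}
If $\rho_0\in\supp\mu$, there are sequences $h\to0$ and $M\to\infty$ with $M^3h^{1/4}\to0$, and unit Schwartz functions $w$, such that $\zeta=\langle Zw,w\rangle\to\rho_0$ and \eqref{E:loc} holds.
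\end{lemma}

\begin{proof}
\emph{Step 1: selection of a frequency.} Fix a small $\eps>0$. Let $\alpha\in C_0^\infty(\R^{2d})$ be supported in the $\eps$-ball about $\rho_0$, with $\alpha(\rho_0)=1$. Put
\[
v_n^0=(\xi_0\cdot\nabla)^if_n,\qquad u_{n,h}=\alpha^wv_n^0 .
\]
Let $v_n^\pm$ be $\partial_t^i\Lo f_n$, cut off smoothly to the patch at $\pi_\pm(\rho_0)$.

The operator $\int_0^1(\alpha^w)^*\alpha^w\,\dd h/h$ is pseudodifferential of order zero. Its principal symbol is nonnegative, and positive at $\rho_0$. Also $u_{n,h}\to0$ as $n\to\infty$ for fixed $h$. Hence there is $c_\eps>0$ such that, for every $h_0\in(0,1)$,
\begin{equation}\label{E:mass}
\liminf_{n\to\infty}\int_0^{h_0}\|u_{n,h}\|^2\,\frac{\dd h}h\ge c_\eps .
\end{equation}

Composing with microlocal parametrices of the two branches in \ref{F1} gives
\[
F_ju_{n,h}=\Psi_j(h)v_n^j+O(h^\infty),
\]
uniformly in $n$. Here $\Psi_j(h)$ is a semiclassical pseudodifferential operator, compactly microlocalized away from the zero section. By Plancherel's theorem, $\int_0^1\|\Psi_j(h)e\|^2\,\dd h/h\le C_\eps\|e\|^2$ for all $e\in L^2$.

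By \eqref{E:sing}, $v_n^j=1_{A_j}v_n^j+e_n^j$ with $\|e_n^j\|\to0$. By the decay of the kernel, $\Psi_j(h)1_{A_j}v_n^j$ is $O(h^\infty)$ in $L^2$ outside the $h^{3/4}$-neighborhood of $A_j$. Choose first $h_0\le\eps$ small and then $n$ large. Comparison with \eqref{E:mass} gives an $h<h_0$ such that
\[
h+\sum_j\|\Psi_j(h)e_n^j\|^2\le\eps^2\|u_{n,h}\|^2 .
\]
In particular, the $O(h^\infty)$ errors remain negligible after normalizing $u_{n,h}$. Letting $\eps\to0$, we obtain $h\to0$ and unit vectors $u$ with
\[
\|(Z-\rho_0)u\|\to0,\qquad\eta:=\sum_j\bigl\|1_{\{\dist(\cdot,A_j)>h^{3/4}\}}F_ju\bigr\|\to0 .
\]

\emph{Step 2: selection of a cell.} Let $M\to\infty$ so slowly that $M^3(\eta+h^{1/4})\to0$, and put $\delta=Mh^{1/2}$. The operators $\hat D_j=F_j^*D_jF_j$ satisfy $\|\hat D_ju\|\le h^{1/4}+M^3\eta\to0$.

By \ref{F4}, each component of $F_jZF_j^*$ is the sum of a component of $Z$, an operator $a^w$ with $a\in C_0^\infty$, and an operator of norm $O(h)$. The function $D_j$ is bounded by $M^3$ and has Lipschitz constant $h^{-1/2}$. The kernel of $a^w$ is $O(h^{-d}(1+|x-x'|/h)^{-d-2})$. Schur's test therefore gives $\|[\hat D_j,Z]\|\le Ch^{1/2}$.

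For $\sigma\in\R^{2d}$ let $W(\sigma)=\exp(\ii\sigma\cdot Z/\delta)$. Then $\|[\hat D_j,W(\sigma)]\|\le C|\sigma|/M$. The canonical commutation relations give
\[
-\ii\delta\,\partial_\sigma W=\bigl(Z+O(h|\sigma|/\delta)\bigr)W,\qquad W^*ZW=Z+O(h|\sigma|/\delta),
\]
with scalar error terms. Fix $\chi\in C_0^\infty(\R^{2d})$ with $\|\chi\|_{L^2}=1$, and define
\[
w_\zeta=(2\pi\delta)^{-d}\int e^{-\ii\sigma\cdot\zeta/\delta}\chi(\sigma)W(\sigma)u\,\dd\sigma,\qquad\zeta\in\R^{2d}.
\]
By Plancherel's theorem in $\sigma$, and since $h/\delta\le\delta$,
\[
\int\|w_\zeta\|^2\dd\zeta=1,\qquad\int\|(Z-\zeta)w_\zeta\|^2\dd\zeta\le C\delta^2,
\]
\[
\int\Bigl(\|(Z-\rho_0)w_\zeta\|^2+\sum_j\|\hat D_jw_\zeta\|^2\Bigr)\dd\zeta\to0 .
\]
By Chebyshev's inequality there is a $\zeta$ such that $w=w_\zeta/\|w_\zeta\|$ satisfies \eqref{E:loc} and $\|(Z-\rho_0)w\|\to0$. Replacing $\zeta$ by $\langle Zw,w\rangle$ does not increase $\|(Z-\zeta)w\|$, and this mean tends to $\rho_0$.
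\end{proof}

\end{document}
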